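\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\lraf}{\mathsf{\Lambda}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\core}{\overline{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\newtheorem{observation}[definition]{Observation}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\title{Higher asymptotics and the stable range for graph braid groups}
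\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $i$th Betti number of the space of $k$ unordered points in a finite graph is polynomial in $k$ for $k\geq 2i$, and we compute this polynomial beyond its leading term, over any field. The range and the order of the error are both optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\graf$ be a graph, that is, a finite $1$-dimensional cell complex, and let
\[B_k(\graf)=\{X\subseteq \graf: |X|=k\}\]
be its $k$th unordered configuration space. For connected $\graf$, the homology of this space is the homology of the corresponding graph braid group \cite{Abr00}.

In a fixed degree $i$, the Betti number of $B_k(\graf)$ eventually agrees with a polynomial in $k$ \cite{ADK20}, whose leading term was found by An, Drummond-Cole, and Knudsen. To state their formula, write $d(w)$ for the valence of a vertex $w$, and call $w$ essential if $d(w)\geq3$. For a set $W$ of essential vertices, let $\graf_W$ be the graph obtained by \emph{exploding} each $w\in W$ into $d(w)$ univalent vertices, and let $\Delta^W_\graf$ be its number of components. Set
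\[\Delta^i_\graf=\max_{|W|=i}\Delta^W_\graf,\qquad f_W=\prod_{w\in W}\big((d(w)-1)t-1\big),\qquad m_W=\prod_{w\in W}(d(w)-2).\]
The first of these is the $i$th \emph{Ramos number}, and $m_W=f_W(1)$. According to \cite[Thm.~1.1]{ADK22}, if $\graf$ is connected and $\Delta=\Delta^i_\graf>1$, then
\begin{equation}\label{eq:leading}
\dim H_i(B_k(\graf);\FF)\sim \frac{a\,k^{\Delta-1}}{(\Delta-1)!},\qquad a=\sum_{|W|=i,\ \Delta_\graf^W=\Delta}m_W.
\end{equation}
For general graphs and $i\geq2$, no other coefficient of the polynomial has been described, and it has remained open when polynomiality begins \cite{AKi25}.

Our main result addresses both points. It involves one further invariant of a graph $\lraf$, which need not be connected. For an essential vertex $v$, let $\mu(v)$ be the number of pieces into which $v$ cuts its component. The blocks of $\lraf$ that contain a cycle split canonically along $2$-vertex cuts into cycles, bonds (two vertices joined by $m\geq3$ edges), and $3$-connected simple graphs; this is the Tutte decomposition. Let $N_2(\lraf)$ be the sum of $\binom{m-1}{2}$ over the bonds, and let $N_3(\lraf)$ and $N_3'(\lraf)$ count the planar and the non-planar $3$-connected pieces. Put $N=N_2+N_3+N_3'$ if $\FF$ has characteristic $2$, put $N=N_2+N_3$ otherwise, and define
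\[\lambda(\lraf)=\sum_{v\text{ essential}}\big(1-(d(v)-\mu(v))t\big)+b_1(\lraf)\,t+N(\lraf)\,t^2\in\ZZ[t].\]

\begin{theorem}\label{thm:main}
Fix a field $\FF$ and $i\geq2$, and let $\graf$ be a connected graph with at least $i$ essential vertices. For $k\geq 2i$, the number $\dim H_i(B_k(\graf);\FF)$ is a polynomial in $k$. In this range, it equals
\[[t^k]\left(\sum_{|W|=i}\frac{f_W}{(1-t)^{\Delta^W_\graf}}+\sum_{|W|=i-1}\frac{f_W\,\lambda(\graf_W)}{(1-t)^{\Delta^W_\graf}}\right)+\varepsilon(k),\]
where $W$ ranges over sets of essential vertices and $\varepsilon$ is a polynomial of degree less than $\Delta^{i-2}_\graf$.
\end{theorem}

The theorem determines the top $\Delta^i_\graf-\Delta^{i-2}_\graf$ coefficients. This number is at least $2$ when $i\geq3$, and it is $2i-3$ for a large complete graph (Example \ref{example:complete}). The first two coefficients are as follows.

\begin{corollary}\label{cor:second}
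In the situation of Theorem \ref{thm:main}, suppose that $\Delta=\Delta^i_\graf>2$. Then
\[\dim H_i(B_k(\graf);\FF)=\frac{a\,k^{\Delta-1}}{(\Delta-1)!}+\frac{b\,k^{\Delta-2}}{(\Delta-2)!}+O(k^{\Delta-3}),\]
where $a$ is as in \eqref{eq:leading} and
\[b=\sum_{\substack{|W|=i\\ \Delta^W_\graf=\Delta}}m_W\left(\frac{\Delta}{2}-\sum_{w\in W}\frac{d(w)-1}{d(w)-2}\right)+\sum_{\substack{|W|=i\\ \Delta^W_\graf=\Delta-1}}m_W+\sum_{\substack{|W|=i-1\\ \Delta^W_\graf=\Delta-1}}m_W\,\lambda(\graf_W)|_{t=1}.\]
\end{corollary}

The hypothesis $\Delta>2$ is automatic for $i\geq3$ and cannot be dropped for $i=2$. For each $i\geq2$, neither the range $k\geq2i$ nor the bound on the degree of $\varepsilon$ can be improved (Section \ref{section:examples}). If $i$ exceeds the number of essential vertices, the homology vanishes.

The two sums in Theorem \ref{thm:main} are the first two layers of an exact expansion. Here and below, we exclude graphs with a component homeomorphic to a point or a circle.

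\begin{theorem}\label{thm:expansion}
Fix a field $\FF$. There are polynomials $\kappa_j(\lraf)\in\ZZ[t]$ of degree at most $2j$, one for each graph $\lraf$ and each $j\geq0$, such that
\[\sum_{k\geq0}\dim H_i(B_k(\graf);\FF)\,t^k=\sum_{|W|\leq i}\frac{f_W\,\kappa_{i-|W|}(\graf_W)}{(1-t)^{\Delta^W_\graf}}\]
for every graph $\graf$ and every $i\geq0$. Moreover, $\kappa_0=1$ and $\kappa_1=\lambda$.
\end{theorem}

The identity determines the $\kappa_j$ recursively as power series, so the content of the theorem is that these series terminate, and do so by degree $2j$. In particular, the $i$th Betti numbers of all the spaces $B_k(\graf)$ can be computed from configurations of at most $2i$ points in the graphs $\graf_W$. We do not give a closed formula for $\kappa_j$ when $j\geq2$.

These results bear on three topics raised in \cite{ADK22}.

\subsection{Homological stability} Write $B(\graf)=\bigsqcup_kB_k(\graf)$. Adding particles to edges makes $H_i(B(\graf);R)$ a graded module over the polynomial ring $R[E]$ on the edges of $\graf$ \cite{ADK20}. Our stable range comes from a bound on the Castelnuovo--Mumford regularity of this module.

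\begin{theorem}\label{thm:regularity}
Let $R$ be a field or $\ZZ$. For every graph $\graf$ and every $i\geq0$, the $R[E]$-module $H_i(B(\graf);R)$ has regularity at most $2i$.
\end{theorem}

The stable range was asked for in \cite[Question~1.2]{ADK22} and again in \cite[Question~1.1]{AKi25}; ours is the best range that depends only on $i$. An and Kim also ask whether, for fixed $i\geq2$, the regularity can be made arbitrarily large by varying the graph \cite[\S1.2]{AKi25}. Theorem \ref{thm:regularity} shows that it cannot.

\subsection{Universal presentations} The problem of universal generation \cite[Problem~1.4]{ADK22} asks for generators of $H_i$ that serve for all graphs at once. We do not solve it, but we bound the number of particles that a generator or a relation can require.

\begin{corollary}\label{cor:presentation}
For every graph $\graf$, the $\ZZ[E]$-module $H_i(B(\graf);\ZZ)$ has a presentation whose generators involve at most $2i$ particles and whose relations involve at most $2i+1$ particles.
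\end{corollary}

The bound on generators was known in cases where generators had been listed, such as degree $1$ \cite{KP12}, trees and wheels \cite{Ram18,MS19}, and planar graphs in degree $2$ \cite{AKn22}.

\subsection{Torsion} Since \eqref{eq:leading} does not depend on $\FF$, the logarithm of the order of the $p$-primary subgroup of $H_i(B_k(\graf);\ZZ)$ is $O(k^{\Delta^i_\graf-2})$ \cite[Cor.~1.6]{ADK22}. An has since shown that torsion of every order occurs \cite{An26}. We obtain a sharper bound, together with an analogue of \eqref{eq:leading}. Write $\tau_p(G)$ for the number of $p$-primary cyclic summands of a finitely generated Abelian group $G$.

\begin{corollary}\label{cor:torsion}
Let $p$ be a prime, and set $j=1$ if $p=2$ and $j=2$ otherwise. Let $\graf$ be a connected graph with at least $i\geq j$ essential vertices, and set $D=\Delta^{i-j}_\graf$. For $k\geq2i$, the number $\tau_p(H_i(B_k(\graf);\ZZ))$ is a polynomial in $k$ of degree at most $D-1$. If $D>1$, then the coefficient of $k^{D-1}$ is
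\[\frac{1}{(D-1)!}\sum_{\substack{|W|=i-j\\ \Delta^W_\graf=D}}m_W\sum_{\lraf}\tau_p\big(H_j(B_{2j}(\lraf);\ZZ)\big),\]
where $\lraf$ ranges over the components of $\graf_W$. For $p=2$, the inner sum is $N_3'(\graf_W)$.
\end{corollary}

The torsion subgroup of a finitely generated $\ZZ[E]$-module has finite exponent, so the logarithm of the order of the $p$-primary subgroup is also $O(k^{D-1})$.

\subsection{Idea of proof} The homology of $B(\graf)$ is computed by a tensor product of two-term complexes, one for each essential vertex $v$. Up to errors annihilated by the differences of edges at $v$, it is determined by the homology of $B(\graf_v)$ (Lemma \ref{lem:explosion}). We use this fact twice.

First, we enlarge the class of complexes so that it is closed under generic hyperplane sections. By induction, the regularity bound then reduces to a statement about zeroth local cohomology, which we prove by exploding each vertex in turn (Section \ref{section:low weights}). Second, we assemble all possible explosions into a single complex. Its cohomology is finite dimensional, so its graded Euler characteristic is a polynomial, and this polynomial is $\kappa_j$ (Section \ref{section:expansion}). Regularity bounds the degree of $\kappa_j$, after which $\kappa_1$ can be read off from configurations of two points.

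\subsection{Relation to previous work} The Betti numbers were computed in degree $1$ by Ko--Park \cite{KP12}, whose two-particle formula we use; for trees by Ramos \cite{Ram18}; for several further families by Maci\k{a}\.{z}ek--Sawicki \cite{MS19}; and for trees with loops attached by An--Kim \cite{AKi25}. The closest general result is \eqref{eq:leading}, for which see \cite{ADK22} and the correction \cite{ADK26}. Our proof does not rely on either paper, and it recovers \eqref{eq:leading}. Asymptotics for ordered configurations are studied in \cite{HKW25}.

The chain model and the vertex explosion sequence come from \cite{Swi01,ADK19,ADK20}, and the factors of $f_W$ appear in Gal's formula for the Euler characteristic \cite{Gal01}. The method of Section \ref{section:low weights}, which is to cut by a generic linear form and show that zeroth local cohomology is annihilated by enough linear ideals, is adapted from work of Derksen--Sidman \cite{DS02,DS04} and Conca--Herzog \cite{CH03} on subspace arrangements. Proving that a series is a polynomial by means of a complex with finite dimensional homology is a device used for hyperplane arrangements by Solomon--Terao \cite{ST87}.

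\subsection{Conventions}\label{section:conventions} Loops and multiple edges are allowed. Our statements depend only on homeomorphism types, so we smooth all bivalent vertices; thus every vertex is univalent or essential. We write $E$ for the set of edges and $V$ for the set of \emph{essential} vertices. The graph $\graf_W$ has edge set $E$ and essential vertex set $V\setminus W$, and it again satisfies these conventions.

The ground ring $R$ is a principal ideal domain, written $\FF$ when it is a field. The internal grading of a module is called weight, and $\Hilb M=\sum_k\dim M_k\,t^k$. Homology in negative degrees is zero.

We write $[t^k]g$ for the coefficient of $t^k$ in a power series $g$. The degree of a rational function is that of its numerator minus that of its denominator. Suppose that $g=q(t)/(1-t)^D$ has degree at most $r\geq0$, where $q$ is a polynomial. By division with remainder, $[t^k]g$ agrees for $k>r$ with a polynomial in $k$ of degree less than $D$, and agreement fails at $k=r$ precisely when $g$ has degree $r$.

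\section{Preliminaries}

This section recalls the chain model, in a form suited to induction, and states the outside results that we use.

\subsection{The \'{S}wi\k{a}tkowski complex} A hyperplane section of the chain model of a graph need not come from a graph, so we work with the following more general objects.

\begin{definition}
A \emph{linear system} over $R$ is a finite family of maps $\varphi_v:U_v\to L$, $v\in V$, of finitely generated free $R$-modules such that
\[L_S=\sum_{v\in S}\varphi_v(U_v)\]
is a direct summand of $L$ for every $S\subseteq V$.
\end{definition}

Given a linear system, let $A=\Sym(L)$, and place $L$ and each $U_v$ in weight $1$. Write $\mm$ for the ideal generated by $L$ and $I_v$ for the ideal generated by $\varphi_v(U_v)$. Let
\[K_v=\big(A\otimes_R U_v\xrightarrow{\ \varphi_v\ }A\big)\]
be the evident complex in homological degrees $1$ and $0$. Fixing an order on $V$, we set
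\[C^S=\bigotimes_{v\in S}K_v,\qquad C=C^V,\]
with tensor products taken over $A$. The maps indexed by a subset $S$ form a linear system with the same target $L$, and its complex is $C^S$.

\begin{observation}\label{obs:core}
Choose a splitting $L=L_V\oplus L'$. The maps $U_v\to L_V$ form a linear system, which we call the \emph{core}. If $\core^S$ denotes its complexes, then $C^S\cong \core^S\otimes_R\Sym(L')$, and so
\[H_i(C^S)\cong H_i(\core^S)\otimes_R\Sym(L').\]
\end{observation}

Now let $\graf$ be a graph. Let $L$ be the free module on $E$, so that $A=R[E]$. Let $U_v$ be spanned by the differences of half-edges at $v$; it is free of rank $d(v)-1$. Define $\varphi_v(h-h')=e(h)-e(h')$, where $e(h)$ is the edge containing $h$. Two edges lie in the same component of $\graf_{V\setminus S}$ exactly when they are joined by a sequence of edges in which consecutive terms share a vertex in $S$. Therefore, $L/L_S$ is free on $\pi_0(\graf_{V\setminus S})$, and we have a linear system.

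The complex $C^{V\setminus W}$ of this system is the reduced \'{S}wi\k{a}tkowski complex of $\graf_W$. Hence \cite[Thm.~2.10]{ADK20} and \cite[Prop.~4.9]{ADK19} give the following.

\begin{theorem}\label{thm:model}
For every graph $\graf$ and $W\subseteq V$, there is an isomorphism of graded $R[E]$-modules $H_i(B(\graf_W);R)\cong H_i(C^{V\setminus W})$, with $H_i(B_k(\graf_W);R)$ in weight $k$.
\end{theorem}

If $\graf$ has $c$ components, then a choice of one edge in each gives a basis of a complement $L'$. By Observation \ref{obs:core}, multiplication by any edge is injective on homology, as is known from \cite{ADK19}. Over a field, writing $P_i(\graf)=\Hilb H_i(B(\graf);\FF)$, we also obtain
\begin{equation}\label{eq:core}
(1-t)^cP_i(\graf_W)=\Hilb H_i(\core^{V\setminus W}).
\end{equation}

\subsection{Exploding vertices} The next lemma is the algebraic form of the vertex explosion sequence \cite[Prop.~2.3]{ADK20}. It applies to any linear system.

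\begin{lemma}\label{lem:explosion}
Let $Y$ be a complex of graded $A$-modules and $v\in V$. The sequence
\[0\to H_i(K_v\otimes_A Y)\xrightarrow{\ \psi\ }U_v\otimes_R H_{i-1}(Y)\xrightarrow{\ \delta\ }H_{i-1}(Y)\to0\]
is a complex whose homology is annihilated by $I_v$. Here, $\psi$ is induced by the projection of $K_v$ onto its degree $1$ term, and $\delta(u\otimes y)=\varphi_v(u)y$.
\end{lemma}
\begin{proof}
The complex $K_v\otimes_AY$ contains $Y$, and the quotient is $U_v\otimes_RY$ shifted up by one degree. The connecting map of the resulting long exact sequence is $\delta$. Thus, the sequence in question is exact in the middle, while $\ker\psi\cong H_i(Y)/I_vH_i(Y)$ and $\operatorname{coker}\delta=H_{i-1}(Y)/I_vH_{i-1}(Y)$.
\end{proof}

We also need the familiar monotonicity of the Ramos numbers.

\begin{lemma}\label{lem:ramos}
If $\graf$ is connected with $n$ essential vertices, then \[1=\Delta^0_\graf\leq\Delta^1_\graf<\Delta^2_\graf<\cdots<\Delta^n_\graf.\]
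\end{lemma}
\begin{proof}
Explosion never merges components. Let $W$ be a nonempty proper subset of $V$. Since $\graf$ is connected and has no bivalent vertices, some edge $e$ joins a vertex of $W$ to a vertex $u\in V\setminus W$. In $\graf_W$, the edge $e$ shares a component with the other edges at $u$, whereas it forms a component by itself in $\graf_{W\cup\{u\}}$. Hence $\Delta_\graf^{W\cup\{u\}}>\Delta_\graf^W$.
\end{proof}

\subsection{Two particles} The invariants $N_2$, $N_3$, and $N_3'$ enter through the two-particle case of a theorem of Ko--Park.

\begin{theorem}[{\cite[Thm.~3.16]{KP12}}]\label{thm:KP}
If $\lraf$ is a connected graph, then
\[H_1(B_2(\lraf);\ZZ)\cong\ZZ^{b_1(\lraf)+N_1(\lraf)+N_2(\lraf)+N_3(\lraf)}\oplus(\ZZ/2)^{N_3'(\lraf)},\]
where $N_1(\lraf)=\sum_{v\in V}\left((d(v)-1)(\mu(v)-1)-\binom{\mu(v)}{2}\right)$.
\end{theorem}

In particular, $\dim H_1(B_2(\lraf);\FF)=b_1(\lraf)+N_1(\lraf)+N(\lraf)$.

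\subsection{Regularity} A finitely generated graded module $M$ over $A=\Sym(L)$ is \emph{$r$-regular}, or has regularity at most $r$, if its local cohomology satisfies
\[H^q_\mm(M)_k=0\quad\text{whenever}\quad k+q>r.\]
Recall that $H^0_\mm(M)$ consists of the elements annihilated by a power of $\mm$, that every element of $H^q_\mm(M)$ is so annihilated, and that $H^q_\mm(M)=0$ for $q>0$ if $M=H^0_\mm(M)$. Local cohomology commutes with flat extension of $R$. For a module over a graded quotient of $A$, it may be computed over either ring. We use the following standard facts \cite[Chs.~16--17]{BS13}.

\begin{proposition}\label{prop:standard}
The ring $A$ is $0$-regular. If $M$ is non-negatively graded and $r$-regular, where $r\geq0$, then
\begin{enumerate}
\item $M$ is generated in weights at most $r$, and
\item if $R$ is a field, then $\dim M_k$ agrees with the Hilbert polynomial of $M$ for $k>r$; that is, $\Hilb M$ has degree at most $r$.
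\end{enumerate}
\end{proposition}

\section{Low weights suffice}\label{section:low weights}

The goal of this section is the following generalization of Theorem \ref{thm:regularity}.

\begin{theorem}\label{thm:systems}
For every linear system and every $i$, the module $H_i(C)$ is $2i$-regular.
\end{theorem}

\subsection{Generic hyperplanes} We begin with two lemmas. The first produces a hyperplane along which to cut.

\begin{lemma}\label{lem:generic}
Suppose that $R$ is local with infinite residue field. Given a linear system with $L\neq0$, there is an element $\ell$ of a basis of $L$ such that
\begin{enumerate}
\item the composites $U_v\to L/R\ell$ form a linear system, whose complex is $C/\ell C$, and
\item for every $j$, the kernel of $\ell$ on $H_j(C)$ is contained in $H^0_\mm(H_j(C))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak{n}$ be the maximal ideal of $R$. Consider the submodules $L_S$ different from $L$, which include $L_\varnothing=0$, together with the submodules $\mathfrak{p}\cap L$, where $\mathfrak{p}$ is an associated prime of some $H_j(C)$ and $\mathfrak{p}\not\supseteq\mm$. These are finitely many proper submodules of $L$. By Nakayama's lemma, their images in $L/\mathfrak{n}L$ are proper subspaces. Since $R/\mathfrak{n}$ is infinite, there is an $\ell\in L$ whose image lies in none of these subspaces.

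For each $S$, the free module $L/L_S$ is either zero or has a basis containing the image of $\ell$. In either case, $L/(L_S+R\ell)$ is free, which proves (1). An associated prime of the kernel in (2) is associated to $H_j(C)$ and contains $\ell$, so it contains $\mm$. This kernel is therefore annihilated by a power of $\mm$.
\end{proof}

The second lemma is the usual comparison between a module and a hyperplane section. We include the proof because we need the precise form of the conclusion.

\begin{lemma}\label{lem:hyperplane}
Let $M$ be a finitely generated graded $A$-module, and set $T=H^0_\mm(M)$. Suppose that the kernel of $\ell\in L$ on $M$ is contained in $T$ and that $M/\ell M$ is $r$-regular. If $\ell T_k=0$ for every $k\geq r$, then $M$ is $r$-regular.
\end{lemma}
\begin{proof}
Set $M'=M/T$. If $\ell x\in T$, then $\mm^nx$ lies in the kernel of $\ell$ for some $n$, whence $x\in T$. Thus, $\ell$ is injective on $M'$, and the sequence
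\[0\to T/\ell T\to M/\ell M\to M'/\ell M'\to0\]
is exact. Its first term lies in $H^0_\mm(M/\ell M)$, so it vanishes in weights greater than $r$. For $k>r$, we conclude that $T_k=\ell T_{k-1}=0$.

The same sequence shows that $M'/\ell M'$ is $r$-regular, since $T/\ell T$ has no higher local cohomology. For $q\geq1$, consider the exact sequence
\[H^{q-1}_\mm(M'/\ell M')_{k+1}\to H^q_\mm(M')_k\xrightarrow{\ \ell\ }H^q_\mm(M')_{k+1}.\]
The first term vanishes whenever $k+q>r$, so every power of $\ell$ is injective on $H^q_\mm(M')_k$ for such $k$. As every element is annihilated by some power of $\ell$, it follows that $H^q_\mm(M)_k\cong H^q_\mm(M')_k=0$.
\end{proof}

\subsection{The regularity bound} Vertex explosion will supply the last hypothesis of Lemma \ref{lem:hyperplane}.

\begin{proof}[Proof of Theorem \ref{thm:systems}]
For a maximal ideal $\mathfrak{n}$ of $R$, possibly zero, the ring $R[x]_{\mathfrak{n}R[x]}$ is a local principal ideal domain with infinite residue field, and it is faithfully flat over $R_\mathfrak{n}$. Extension of scalars to these rings preserves linear systems and commutes with homology and local cohomology. An $R$-module that vanishes after all of these extensions is zero. We may therefore assume that $R$ is local with infinite residue field.

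We argue for all linear systems over $R$ at once, by induction on $i$ and, for fixed $i$, on the rank of $L$. There is nothing to prove for $i<0$. If $i\geq0$ and $L=0$, then $H_i(C)$ is concentrated in weight $i\leq2i$ and has no higher local cohomology. Assume, then, that $i\geq0$ and $L\neq0$. Choose $\ell$ as in Lemma \ref{lem:generic}, and set $M=H_i(C)$ and $T=H^0_\mm(M)$.

\emph{Step 1: the module $M/\ell M$ is $2i$-regular.} Multiplication by $\ell$ is injective on $C$, so there is an exact sequence
\[0\to M/\ell M\to H_i(C/\ell C)\to Q\to0,\]
where $Q_k$ is the kernel of $\ell$ on $H_{i-1}(C)_{k-1}$. By the choice of $\ell$, we have $Q_k\subseteq H^0_\mm(H_{i-1}(C))_{k-1}$. Thus, $Q$ has no higher local cohomology, and $Q_k=0$ for $k\geq2i$, since $H_{i-1}(C)$ is $(2i-2)$-regular by induction on $i$. The middle term is $2i$-regular by induction on the rank. The map
\[H^q_\mm(M/\ell M)_k\to H^q_\mm(H_i(C/\ell C))_k\]
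is injective for $q\neq1$. For $q=1$, its kernel is a quotient of $Q_k$, which vanishes when $k+1>2i$. The claim follows.

\emph{Step 2: we have $\ell T_k=0$ for $k\geq2i$.} If $L_V\neq L$, then Observation \ref{obs:core} provides an element of $L$ acting injectively on $M$, so $T=0$. Suppose instead that $L_V=L$. For $v\in V$, apply Lemma \ref{lem:explosion} with $Y=C^{V\setminus\{v\}}$. The map $\psi$ is $A$-linear and preserves weight, so
\[\psi(T_k)\subseteq U_v\otimes_RH^0_\mm\big(H_{i-1}(C^{V\setminus\{v\}})\big)_{k-1}.\]
The right side vanishes for $k\geq2i$ by induction on $i$. For such $k$, then, $T_k$ lies in $\ker\psi$, which is annihilated by $I_v$. Since $v$ was arbitrary, $T_k$ is annihilated by $L_V=L$, and in particular by $\ell$.

Lemma \ref{lem:hyperplane}, with $r=2i$, completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regularity} and Corollary \ref{cor:presentation}]
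The theorem follows from Theorems \ref{thm:model} and \ref{thm:systems}. By Proposition \ref{prop:standard}, the module $H_i(B(\graf);\ZZ)$ is a quotient of a finitely generated free module with generators in weights at most $2i$. This free module is $2i$-regular, so the long exact sequence in local cohomology shows that the kernel is $(2i+1)$-regular. It is therefore generated in weights at most $2i+1$.
\end{proof}

\section{Explosion and expansion}\label{section:expansion}

We now work over a field $\FF$. For a graph $\graf$ with $c$ components, define
\begin{equation}\label{eq:kappa}
\kappa_j(\graf)=(1-t)^c\sum_{W\subseteq V}(-1)^{|W|}f_W\,P_{j-|W|}(\graf_W).
\end{equation}
This rational function vanishes for $j<0$. By the K\"{u}nneth theorem,
\begin{equation}\label{eq:kunneth}
\kappa_j(\graf\sqcup\graf')=\sum_{r=0}^j\kappa_r(\graf)\kappa_{j-r}(\graf').
\end{equation}

\subsection{Proof of Theorem \ref{thm:expansion}} The main step is the following.

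\begin{proposition}\label{prop:polynomial}
For every graph $\graf$ and $j\geq0$, the function $\kappa_j(\graf)$ is a polynomial with integer coefficients, of degree at most $2j$.
\end{proposition}

To prove it, we realize $\kappa_j(\graf)$ as an Euler characteristic.

\begin{construction}\label{construction:total}
We work with the core of the linear system of $\graf$, so that $A=\Sym(L_V)$ and $\mm=\sum_vI_v$. For $v\in V$, consider the chain maps
\[X_v^0\to X_v^1\to X_v^2,\]
where $X^0_v=K_v$, while $X_v^1=A\otimes_\FF U_v$ and $X_v^2=A$ are both concentrated in homological degree $1$. The first map is the projection, and the second is induced by $\varphi_v$. For $\alpha\in\{0,1,2\}^V$, set
\[Z^\alpha=H_j\Big(\bigotimes_{v\in V}X_v^{\alpha_v}\Big).\]
The chain maps at $v$ induce weight preserving $A$-linear maps $\partial_v$ raising $\alpha_v$ by $1$; we set $\partial_v=0$ when $\alpha_v=2$. For $u\neq v$, the maps $\partial_u$ and $\partial_v$ commute, being induced by chain maps of degree zero on different tensor factors.

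If the coordinates other than $\alpha_v$ are held fixed, the resulting row of three modules is isomorphic to the complex of Lemma \ref{lem:explosion} for $Y=\bigotimes_{u\neq v}X_u^{\alpha_u}$. In particular, $\partial_v^2=0$. We may therefore form the total complex $Z^\bullet$, in which $Z^\alpha$ has cohomological degree $|\alpha|=\sum_v\alpha_v$ and the differential is $\sum_v(-1)^{\sum_{u<v}\alpha_u}\partial_v$.
\end{construction}

\begin{lemma}\label{lem:finite}
The cohomology of $Z^\bullet$ is finite dimensional over $\FF$.
\end{lemma}
\begin{proof}
The cohomology is a finitely generated $A$-module, so it suffices to show that $Z^\bullet$ becomes exact after localization at any prime $\mathfrak{p}\neq\mm$. Since $\mm=\sum_vI_v$ is maximal, there is a vertex $v$ with $I_v\not\subseteq\mathfrak{p}$. Filter $Z^\bullet$ by the value of $\sum_{u\neq v}\alpha_u$. This filtration is finite, and its associated graded complex is, up to signs and shifts, the direct sum of the rows in the direction $v$. By Lemma \ref{lem:explosion}, the cohomology of each row is annihilated by $I_v$, so it vanishes at $\mathfrak{p}$.
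\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:polynomial}]
Given $\alpha$, let $W=\{v:\alpha_v\neq0\}$. The factors indexed by $W$ are free modules concentrated in homological degree $1$, so
\[Z^\alpha\cong H_{j-|W|}(\core^{V\setminus W})\otimes_\FF\bigotimes_{\alpha_v=1}U_v.\]
We have $\Hilb U_v=(d(v)-1)t$. Summing over the two nonzero values of $\alpha_w$ for each $w\in W$ gives
\begin{equation}\label{eq:euler}
\sum_\alpha(-1)^{|\alpha|}\Hilb Z^\alpha=\sum_{W\subseteq V}\Hilb H_{j-|W|}(\core^{V\setminus W})\prod_{w\in W}\big(1-(d(w)-1)t\big).
\end{equation}
By \eqref{eq:core}, the right side is $\kappa_j(\graf)$. The left side equals $\sum_q(-1)^q\Hilb H^q(Z^\bullet)$, which lies in $\ZZ[t]$ by Lemma \ref{lem:finite}.

It remains to bound the degree. The terms of \eqref{eq:euler} with $|W|>j$ vanish. By Theorem \ref{thm:systems} and Proposition \ref{prop:standard}, each remaining term on the right has degree at most $2(j-|W|)+|W|\leq2j$.
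\end{proof}

The degree bound reduces the calculation of $\kappa_1$ to that of three coefficients.

\begin{proposition}\label{prop:kappa one}
For every graph $\lraf$, we have $\kappa_0(\lraf)=1$ and $\kappa_1(\lraf)=\lambda(\lraf)$.
\end{proposition}
\begin{proof}
We have $H_0(\core)=\FF$, so $P_0=(1-t)^{-c}$ for a graph with $c$ components, and the first claim follows. By \eqref{eq:kunneth}, $\kappa_1$ is then additive under disjoint union. So is $\lambda$, and we may assume that $\lraf$ is connected. In this case, \eqref{eq:kappa} reads
\[\kappa_1(\lraf)=(1-t)P_1(\lraf)+\sum_{v\in V}\frac{1-(d(v)-1)t}{(1-t)^{\mu(v)-1}}.\]
By Proposition \ref{prop:polynomial}, it suffices to evaluate this series modulo $t^3$. Since $B_0(\lraf)$ is a point and $B_1(\lraf)=\lraf$, Theorem \ref{thm:KP} gives
\[(1-t)P_1(\lraf)\equiv b_1(\lraf)\,t+\big(N_1(\lraf)+N(\lraf)\big)t^2.\]
On the other hand,
\[\frac{1-(d-1)t}{(1-t)^{\mu-1}}\equiv1-(d-\mu)t-\left((d-1)(\mu-1)-\binom{\mu}{2}\right)t^2.\]
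Upon summing over $v$, the quadratic terms cancel $N_1(\lraf)t^2$, and what remains is $\lambda(\lraf)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
In view of Propositions \ref{prop:polynomial} and \ref{prop:kappa one}, only the identity remains to be proved. For disjoint $W,W'\subseteq V$, we have $(\graf_W)_{W'}=\graf_{W\cup W'}$ and $f_Wf_{W'}=f_{W\cup W'}$. Substituting \eqref{eq:kappa} and collecting terms according to $S=W\cup W'$, we find that
\[\sum_{W\subseteq V}\frac{f_W\,\kappa_{i-|W|}(\graf_W)}{(1-t)^{\Delta^W_\graf}}=\sum_{S\subseteq V}f_S\,P_{i-|S|}(\graf_S)\sum_{W'\subseteq S}(-1)^{|W'|}=P_i(\graf).\qedhere\]
\end{proof}

\subsection{Extracting coefficients} The remaining results follow by comparing orders of poles at $t=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The term indexed by $W$ in Theorem \ref{thm:expansion} has degree at most
\[|W|+2(i-|W|)-\Delta^W_\graf\leq2i-1.\]
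By Section \ref{section:conventions}, its coefficient of $t^k$ agrees for $k\geq2i$ with a polynomial in $k$ of degree less than $\Delta^W_\graf$. Since $\kappa_0=1$ and $\kappa_1=\lambda$, the terms with $|W|\geq i-1$ are those displayed in the statement. For every other term, $\Delta^W_\graf\leq\Delta^{i-2}_\graf$ by Lemma \ref{lem:ramos}, and these terms make up $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:second}]
Lemma \ref{lem:ramos} gives $\Delta^{i-1}_\graf\leq\Delta-1$. We also have $\Delta^{i-2}_\graf\leq\Delta-2$, by the same lemma if $i\geq3$ and by hypothesis if $i=2$. Thus, $\varepsilon(k)=O(k^{\Delta-3})$. Expanding at $t=1$, we have
\[f_W=m_W\left(1-(1-t)\sum_{w\in W}\frac{d(w)-1}{d(w)-2}\right)+O\big((1-t)^2\big).\]
Up to a pole of order at most $\Delta-2$, the rational function of Theorem \ref{thm:main} is therefore
\[\frac{a}{(1-t)^\Delta}+\frac{b-a\Delta/2}{(1-t)^{\Delta-1}}.\]
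The claim follows, since
\[[t^k]\frac{1}{(1-t)^{\Delta}}=\binom{k+\Delta-1}{\Delta-1}=\frac{k^{\Delta-1}}{(\Delta-1)!}+\frac{\Delta}{2}\cdot\frac{k^{\Delta-2}}{(\Delta-2)!}+O(k^{\Delta-3}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
We indicate the field by a superscript. For any graph, set
\[G_n=\sum_k\tau_p(H_n(B_k(-);\ZZ))\,t^k,\qquad \theta_n=\sum_{r=0}^n(-1)^{n-r}\big(\kappa_r^{\FF_p}-\kappa_r^{\QQ}\big).\]
Then $\theta_n$ is a polynomial of degree at most $2n$. The universal coefficient theorem gives $P_n^{\FF_p}-P_n^{\QQ}=G_n+G_{n-1}$. Taking an alternating sum and applying Theorem \ref{thm:expansion}, we obtain
\begin{equation}\label{eq:torsion}
G_i(\graf)=\sum_{|W|\leq i}\frac{f_W\,\theta_{i-|W|}(\graf_W)}{(1-t)^{\Delta^W_\graf}}
\end{equation}
for every graph $\graf$ and every $i$.

By Proposition \ref{prop:kappa one}, we have $\kappa_r^{\FF_p}=\kappa_r^\QQ$ for $r<j$. Hence $\theta_r=0$ for $r<j$, and only sets with $|W|\leq i-j$ contribute to \eqref{eq:torsion}. The first claim now follows as in the proof of Theorem \ref{thm:main}. If $D>1$, then Lemma \ref{lem:ramos} shows that $\Delta^W_\graf<D$ whenever $|W|<i-j$, so the coefficient of $k^{D-1}$ is
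\[\frac{1}{(D-1)!}\sum_{|W|=i-j,\ \Delta^W_\graf=D}m_W\,\theta_j(\graf_W)|_{t=1}.\]
By \eqref{eq:kunneth}, the invariant $\theta_j=\kappa_j^{\FF_p}-\kappa_j^\QQ$ is additive under disjoint union. For connected $\lraf$, equation \eqref{eq:torsion} gives $G_j(\lraf)=\theta_j(\lraf)/(1-t)$. Since $\theta_j(\lraf)$ has degree at most $2j$, it follows that
\[\theta_j(\lraf)|_{t=1}=[t^{2j}]G_j(\lraf)=\tau_p\big(H_j(B_{2j}(\lraf);\ZZ)\big).\]
For $p=2$, this number is $N_3'(\lraf)$ by Theorem \ref{thm:KP}.
\end{proof}

\subsection{Examples and sharpness}\label{section:examples} We first evaluate Theorem \ref{thm:main} on one family, and then show that its range and its error term are optimal.

\begin{example}\label{example:complete}
Let $\graf=\mathsf{K}_n$ be the complete graph, with $n\geq4$ and $2\leq i<n$, and set $r=n-i+1$. For $|W|<n$, we have $\Delta^W_\graf=\binom{|W|}{2}+1$. If $|W|=i-1$, then $\graf_W$ consists of intervals and a copy of $\mathsf{K}_r$ with $i-1$ pendant edges at each vertex. Each essential vertex has $d-\mu=r-2$, so $\lambda(\graf_W)$ equals
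\[\lambda_r=r-\tfrac12(r-2)(r+1)\,t+Nt^2.\]
Here $N=1$ if $r=4$, or if $r\geq5$ and $\FF$ has characteristic $2$; otherwise, $N=0$. The top $\binom i2-\binom{i-2}2=2i-3$ coefficients of the $i$th Betti number are therefore those of
\[[t^k]\left(\binom ni\frac{((n-2)t-1)^i}{(1-t)^{\binom i2+1}}+\binom n{i-1}\frac{((n-2)t-1)^{i-1}\lambda_r}{(1-t)^{\binom{i-1}2+1}}\right).\]
For instance, $\dim H_3(B_k(\mathsf{K}_5);\FF)$ differs from $\frac{40}{3}k^3-100k^2+\frac{560}{3}k$ by a constant for $k\geq6$.
\end{example}

Given connected graphs $\graf_1$ and $\graf_2$, each with an essential vertex and a univalent vertex, we \emph{splice} them by identifying a univalent vertex of one with a univalent vertex of the other and smoothing. Two pendant edges thereby merge into a single edge $e$. The differences $e'-e$ with $e'\neq e$ form a basis of $L_V$, and this basis is the disjoint union of the corresponding bases for $\graf_1$ and $\graf_2$. Thus, the core complex $\core$ of the splice is the tensor product over the ground ring of those of $\graf_1$ and $\graf_2$. (Compare the bridge decompositions of \cite{AKi25}.)

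\begin{proposition}
For every $i\geq1$, there is a connected graph whose $i$th Betti number over any field differs from its eventual polynomial at $k=2i-1$.
\end{proposition}
\begin{proof}
Let $\lraf$ consist of two vertices joined by three edges, together with a pendant edge at each of these vertices. Set $h_j=(1-t)P_j(\lraf)$, which is the Hilbert series of $H_j(\core)$. Then $h_0=1$, and $h_j=0$ for $j>2$. Both essential vertices have $d=4$ and $\mu=2$, while $b_1(\lraf)=2$ and $N(\lraf)=1$. Theorem \ref{thm:expansion} and the Euler characteristic of $\core$ give, respectively,
\[h_1=2-2t+t^2+\frac{2(3t-1)}{1-t},\qquad 1-h_1+h_2=\frac{(1-3t)^2}{(1-t)^4}.\]
Hence $h_1$ and $h_2$ both have degree $2$.

Let $\graf$ be obtained by splicing $i$ copies of $\lraf$ in a row. By the K\"{u}nneth theorem, $(1-t)P_i(\graf)$ is the coefficient of $s^i$ in $(1+h_1s+h_2s^2)^i$. This coefficient is the sum of $h_1^i$, which has degree $2i$, and multiples of $h_1^{i-2r}h_2^r$ with $r\geq1$, which have degree $2i-2r$. Thus, $P_i(\graf)$ has degree exactly $2i-1$, and the claim follows from Section \ref{section:conventions}.
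\end{proof}

For the error term, we use An's calculation that $H_2(B_3(\mathsf{K}_{4,5});\ZZ)$ contains an element of order $3$ \cite[Thm.~A]{An26}, where $\mathsf{K}_{4,5}$ is the complete bipartite graph.

\begin{proposition}
For every $i\geq2$, there is a connected graph $\graf$ for which the polynomial $\varepsilon$ of Theorem \ref{thm:main} has degree exactly $\Delta^{i-2}_\graf-1$ over at least one of $\QQ$ and $\FF_3$.
\end{proposition}
\begin{proof}
The explicit part of Theorem \ref{thm:main} is the same over the two fields. By the universal coefficient theorem, it therefore suffices to find $\graf$ such that $\tau_3(H_i(B_k(\graf);\ZZ))$ is eventually bounded below by a positive multiple of $k^{\Delta^{i-2}_\graf-1}$. For $i=2$, we may take $\graf=\mathsf{K}_{4,5}$, since multiplication by an edge is injective.

Suppose that $i\geq3$. Let $\lraf$ be obtained from $\mathsf{K}_{4,5}$ by attaching a pendant edge $e$ at a vertex $v$, and choose another edge $e'$ at $v$. Sending $e$ to $e'$, and the half-edge of $e$ at $v$ to that of $e'$, defines a retraction of the complex $C$ of $\lraf$ onto that of $\mathsf{K}_{4,5}$. Hence $H_2(B_4(\lraf);\ZZ)$ contains an element of order $3$.

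Form $\graf$ by splicing $\lraf$ with a tree having $i-2$ essential vertices, each of valence $22$. Exploding one of these vertices adds $21$ components. Since $\lraf$ has $21$ edges, exploding any set of its vertices adds at most $20$. Thus, $\Delta^{i-2}_\graf=1+21(i-2)$ is attained by the set $W$ of essential vertices of the tree. As $\lraf$ is a component of $\graf_W$, the coefficient in Corollary \ref{cor:torsion} is positive for $p=3$.
\end{proof}

Finally, $\mathsf{K}_{4,5}$ has second Ramos number $2$, and the case $i=2$ above shows that the constant term of its second Betti number differs over $\QQ$ and $\FF_3$. The number $b$ is the same over these two fields, so Corollary \ref{cor:second} fails without the hypothesis $\Delta>2$.

\end{document}
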